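# Real-time update of multi-fractal analysis in time logarithmic in the largest scale

Claude

*Autonomous unpublished manuscript*

**Abstract-** Brodu's incremental algorithm maintains the wavelet-detrended multi-fractal spectrum h(q) of a sliding window for all dyadic alignments. Its cost per sample does not depend on the window length, but it is exponential in the number L of levels. This cost is reduced here to O(L) in the worst case, for every finite wavelet filter and every q>0. The result is exact for even q. For other positive q it is unbiased, with error ε at cost O(L/ε²) on arbitrary data, and a deterministic version is polynomial in L and 1/ε. Odd exponents (exactly) and negative exponents (approximately) are updated in time $2^{cL}$ with c<1. Conversely, for orthonormal wavelets other than Haar, exact updates in $o(2^L)$ operations are proved possible if and only if q is a positive integer.

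## 1 Introduction

This study concerns the cost of following a multi-fractal spectrum over many scales in real time. Manimaran *et al* [2] obtain the spectrum from the powers of the fluctuations that remain once a wavelet trend is removed. Brodu [1] made this method incremental. His wavelet transform costs O(L) per sample, but his spectrum update raises $2^\lambda$ new fluctuations to the power q at each level λ. That makes $2^{L+1}-2$ terms per sample, a number proportional to the largest scale.

No faster update of these statistics appears to have been published. The wavelet coefficients for all shifts are cheap [3], and so are on-line statistics of the coefficients [4]. Running sums give fast algorithms for polynomial and moving-average detrending [5, 6]. These methods compute other quantities. The difficulty here is that a shift by one sample changes the whole wavelet trend, and with it every fluctuation. Figure 1 lists the new bounds, for a filter of length w.

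| Exponent | Guarantee | Operations per sample | Theorem |
|---|---|---|---|
| any q≠0, as in [1] | exact | at least $2^L$ | |
| q = 2, 4, 6, … | exact | $O(L)$ | 1 |
| any q>0 | unbiased, error ε | $O(L/\varepsilon^2)$ | 2 |
| any q>0 | deterministic, error ε | $(L/\varepsilon)^{O(1)}$ | 3 |
| q = 1, 3, 5, … | exact | $O(2^{(1-1/w+\delta)L})$ | 4 |
| any q<0 | unbiased, error ε | $O(2^{(1-1/w+\delta)L}/\varepsilon^2)$ | 4 |
| q not a positive integer | exact | $\Omega(2^L)$ are necessary | 5 |

**Figure 1: Cost of one update.** Upper bounds are worst-case, and δ>0 is arbitrary.

Section 2 describes the fluctuations in a recursive form. Section 3 derives the algorithms. Section 4 proves the lower bound and discusses the remaining limits, and section 5 concludes.

## 2 Recursive description of the fluctuations

### 2.1 Presentation of the problem

Let $u_0,\dots,u_d$ and $g_0,\dots,g_d$ be the low-pass filters for analysis and reconstruction, extended by zeros. Their length $w=d+1$ is even. At level λ, write $s=2^\lambda$. The averages of the series X, for all alignments, are

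$$A_0(t)=X_t,\qquad A_\lambda(t)=\sum_{i=0}^{d}u_i\,A_{\lambda-1}(t+is/2). \qquad\text{Eq. 1}$$

The average $A_\lambda(t)$ involves $X_t,\dots,X_{t+d(s-1)}$. Each new sample completes one average per level, at total cost O(L).

One reconstruction step without details is the operator $(Sc)_n=\sum_k g_{n-2k}c_k$. In the frame aligned on position b, the fluctuation at position n is

$$F^b_\lambda(n)=X_n-(S^\lambda c)_{n-b},\qquad c_k=A_\lambda(b+ks).$$

It depends on b only modulo s.

The window is that of [1]. When $X_\tau$ arrives, the data that can be reconstructed at all levels end just before

$$b=\tau+1-(w-2)(2^L-1).$$

Their number is $R=R_0+w-2$, where $R_0$ is a positive multiple of $2^L$. In the notation of [1], $R_0=2^L(n_L-w+2)$. The quantities to maintain are

$$p(\lambda,q)=\sum_{n=b-R}^{b-1}|F^b_\lambda(n)|^q,\qquad h(q)=\frac1q\sum_{\lambda=1}^L\mu_\lambda\log_2p(\lambda,q). \qquad\text{Eq. 2}$$

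They depend on the last $N=R+2(w-2)(2^L-1)$ samples. Since b increases by one at each update, all $2^L$ frames are visited in turn.

The $\mu_\lambda$ are the coefficients of a weighted least square slope, with L≥2. Such a slope is a convex combination of the slopes between pairs of levels. Hence $\|\mu\|_1=\sum|\mu_\lambda|\le2$ for any positive weights. Statements about h(q) assume that the power sums are positive and finite.

Costs count operations on real numbers: arithmetic, comparisons, integer parts, powers, logarithms, memory accesses and random draws. Constants may depend on w, q and δ, but not on L, N, ε or the data. Tables that do not depend on the data are pre-computed. Outputs are required once N samples have arrived. At start-up, $X_n=0$ for n<0, and terms at negative positions are left out of all sums.

### 2.2 Splitting a block in two halves

The *block* (λ,t) consists of positions $t,\dots,t+s-1$ in the frame aligned on t. Its trend is determined by the column vector

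$$a_\lambda(t)=\big(A_\lambda(t),A_\lambda(t-s),\dots,A_\lambda(t-(d-1)s)\big)^T.$$

To express this, use the two classical matrices of subdivision theory [7]:

$$(T_e)_{ij}=g_{e-i+2j},\qquad 0\le i,j<d,\quad e\in\{0,1\}.$$

Define row vectors by $\Phi_0(0)=(1,0,\dots,0)$ and

$$\Phi_\lambda(r+es/2)=\Phi_{\lambda-1}(r)\,T_e,\qquad 0\le r<s/2. \qquad\text{Eq. 3}$$

**Lemma 1.** For $0\le r<s$, $\;F^t_\lambda(t+r)=X_{t+r}-\Phi_\lambda(r)\,a_\lambda(t)$.

*Proof.* Write $[c]_n=(c_n,\dots,c_{n-d+1})^T$. By definition, $(Sc)_{2n+e-i}=\sum_jg_{e-i+2j}c_{n-j}$. When $0\le i<d$, the condition $0\le e-i+2j\le d$ forces $0\le j<d$. Thus $[Sc]_{2n+e}=T_e[c]_n$. If r has binary digits $r_0,\dots,r_{\lambda-1}$, least significant first, then

$$[S^\lambda c]_r=T_{r_0}T_{r_1}\cdots T_{r_{\lambda-1}}[c]_0. \qquad\text{Eq. 4}$$

The first row of this product is $\Phi_\lambda(r)$, and $[c]_0=a_\lambda(t)$ in the frame t. ∎

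## 3 Fast update of the multi-fractal analysis

### 3.1 Updating the block sums

The power sum of a block cannot be obtained from those of the level below, because the trends differ. The remedy is to store the sum as a function of an *unspecified* trend. For weights $\xi_n$ and an integer m≥1, put

$$P_{\lambda,t}(a)=\sum_{r=0}^{s-1}\xi_{t+r}\big(X_{t+r}-\Phi_\lambda(r)a\big)^m,\qquad a\in\mathbb R^d.$$

This polynomial has $J=\binom{m+d}{d}$ coefficients at every level. Splitting the sum in two halves and applying Eq. 3 gives

$$P_{\lambda,t}(a)=P_{\lambda-1,t}(T_0a)+P_{\lambda-1,t+s/2}(T_1a). \qquad\text{Eq. 5}$$

Each substitution acts on the coefficients as a fixed J×J matrix. Dahmen and Micchelli [8] used refinement in a related way to integrate products of scaling functions. Here the products also contain the data.

An update performs the following steps:

1. Update the averages by Eq. 1, and form $P_{0,b-1}$.
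2. For λ=1,…,L, compute $P_{\lambda,b-s}$ by Eq. 5. The first polynomial on the right was stored s/2 updates ago. The second has just been computed.
3. For each λ, evaluate $B_\lambda(b-s)$, where $B_\lambda(t)=P_{\lambda,t}(a_\lambda(t))$.

The vector needed in step 3 is available, since its newest sample has index $b-1+(w-2)(s-1)\le\tau$. By Lemma 1, $B_\lambda(t)$ is the sum of $\xi_nF^t_\lambda(n)^m$ over the block. No individual fluctuation has been computed.

### 3.2 Removing old data

The last $R_0$ positions of the window are a union of blocks at every level. The total $V_\lambda(b)$ over these blocks satisfies

$$V_\lambda(b)=V_\lambda(b-s)+B_\lambda(b-s)-B_\lambda(b-s-R_0). \qquad\text{Eq. 6}$$

The w−2 remaining positions are evaluated directly by Lemma 1. Their offsets within their blocks are the same at every update, so their rows $\Phi_\lambda(r)$ are pre-computed. This proves:

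**Lemma 2.** For any weights and any fixed m, the L sums

$$Z(\lambda)=\sum_{n=b-R}^{b-1}\xi_nF^b_\lambda(n)^m$$

can be maintained exactly with O(L) operations per sample and O(LN) memory.

Taking $\xi_n=1$ and m=q gives the first result.

**Theorem 1.** For every even q>0, all the p(λ,q) and h(q) can be updated exactly in O(L) operations per sample.

This order is optimal, as there are L power sums to report.

Multi-fractal detrended fluctuation analysis [9] uses a different statistic, in which the mean square of each segment is raised to the power q/2. Its wavelet version is the sum of $(B_\lambda(t)/s)^{q/2}$ over the blocks in $V_\lambda(b)$, with m=2 and $\xi_n=1$.

**Corollary.** This segment statistic can be updated exactly for any Q real exponents, of either sign, in $O(L(w^2+Q))$ operations, with an absolute constant.

*Proof.* Write $P_{\lambda,t}(a)=\kappa_{\lambda,t}-2v_{\lambda,t}a+a^TG_\lambda a$. The matrix $G_\lambda$ is pre-computed. By Eq. 5 the constants κ of the two halves add, and $v_{\lambda,t}=v_{\lambda-1,t}T_0+v_{\lambda-1,t+s/2}T_1$. Each $B_\lambda(t)$ therefore costs $O(w^2)$. Apply Eq. 6 to its Q powers, and count separately the blocks where it is zero. ∎

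### 3.3 Spectrum computation for all positive exponents

For general q>0 in Eq. 2, set

$$m=\lceil q/2\rceil,\qquad \alpha=q/m\in(0,2].$$

Then $|F|^q=|F^m|^\alpha$. This lowering of the exponent is used for regression in [10]. It lets Lemma 2 work with Indyk's stable projections [11] and Li's geometric mean estimator [12].

- Draw independent symmetric α-stable weights, with $\mathbb E\,e^{i\theta\xi_n}=e^{-|\theta|^\alpha}$.
- Maintain $Y(\lambda)=|Z(\lambda)|^\alpha$ by Lemma 2.
- Run k independent copies $Y_1,\dots,Y_k$.

With $W=|\xi_0|^\alpha$, define

$$\ln\hat p(\lambda,q)=\frac1k\sum_{j=1}^k\ln Y_j(\lambda)-\mathbb E\ln W. \qquad\text{Eq. 7}$$

The estimate $\hat h(q)$ is obtained by inserting $\hat p$ in Eq. 2.

**Theorem 2.** For every q>0 this algorithm takes O(kL) operations per sample. For every series chosen independently of the weights, and at every update,

$$\mathbb E\,\hat h(q)=h(q),\qquad \sqrt{\operatorname{Var}\hat h(q)}\le\frac{3.21\,\|\mu\|_1}{|q|\sqrt k}.$$

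For 0<ε≤1, each of the events $|\hat h-h|>\varepsilon$ and $|\ln(\hat p/p)|>\varepsilon$ has probability at most $2e^{-ck\varepsilon^2}$, where c>0 depends only on q.

*Proof.* The characteristic function of Z(λ) is

$$\prod_n\exp\big(-|\theta F^b_\lambda(n)^m|^\alpha\big)=\exp\big(-|\theta|^\alpha p(\lambda,q)\big).$$

So Y(λ) has the law of $p(\lambda,q)\,W$. Consequently

$$D_\lambda=\ln Y(\lambda)-\ln p(\lambda,q)-\mathbb E\ln W$$

is centered, and its law depends only on q. The moments of a stable law are [13]

$$\mathbb E|\xi_0|^\theta=\frac{2^\theta\,\Gamma(\frac{1+\theta}2)\,\Gamma(1-\frac\theta\alpha)}{\sqrt\pi\;\Gamma(1-\frac\theta2)},\qquad -1<\theta<\alpha.$$

The second logarithmic derivative at zero gives $\operatorname{Var}D_\lambda=\pi^2(2+\alpha^2)/12\le\pi^2/2$. Since these moments are finite near zero, $\mathbb E\,e^{\theta D_\lambda}\le e^{C\theta^2}$ for $|\theta|\le\theta_0$, where C and $\theta_0$ depend only on q.

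Let $D=\sum_\lambda\mu_\lambda D_\lambda/\|\mu\|_1$. It is a convex combination of the $\pm D_\lambda$. By Jensen's inequality it obeys the same two bounds, whatever the dependence between levels.

The error $\hat h-h$ equals $\|\mu\|_1/(q\ln2)$ times the mean of k independent copies of D. This gives the expectation and the variance, since $\pi/(\sqrt2\ln2)<3.21$. Chernoff's bound, applied to D and to $D_\lambda$, gives the probabilities. ∎

No stationarity or moment assumption is made on the data. The guarantee holds even when a single fluctuation dominates the sum, a case that uniform sampling of positions would miss.

### 3.4 Deterministic version

Randomness is not needed to remove the exponential cost. The polynomials can be replaced by short lists of vectors, following the merge-and-reduce method (see [14] for its use with power sums). For a list V of row vectors in $\mathbb R^w$, put $f_V(y)=\sum_{v\in V}|vy|^q$. Let $q'=\min(q,1)$.

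**Lemma 3.** For 0<η<1 there is $K=O(\eta^{-w/q'})$ with the following property. Any list V of at most 2K vectors can be reduced deterministically, in $O(K^2)$ operations, to a list V′ of at most K vectors such that $|f_{V'}(y)-f_V(y)|\le\eta f_V(y)$ for all y.

The proof is in Appendix 1.

**Theorem 3.** For q>0 and 0<ε≤1/2, all the p(λ,q) can be maintained deterministically with relative error ε, in $O(L(L/\varepsilon)^{2w/q'})$ operations per sample. The error on h(q) is then O(ε).

*Proof.* The power sum of block (λ,t) is $f_V(y)$ for the rows $(X_{t+r},-\Phi_\lambda(r))$ and $y=(1,a_\lambda(t))$. By Eq. 3, these rows are those of the two half blocks, multiplied on the right by $\operatorname{diag}(1,T_0)$ and $\operatorname{diag}(1,T_1)$.

In step 2 of section 3.1, apply these multiplications to the two stored lists. Join the results and reduce them with η=ε/(2L). A relative error that holds for all y is preserved by linear maps and by joining lists. After at most L reductions, the accumulated factor lies between $(1-\eta)^L\ge1-\varepsilon$ and $(1+\eta)^L\le1+\varepsilon$.

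Eq. 6 subtracts exactly the values it added earlier. The window total is therefore a sum of non-negative terms, each with this relative error. ∎

### 3.5 Odd and negative exponents

These cases depend on the signs of the fluctuations, or on the smallest ones. Two results from computational geometry are used.

- **Cuttings [15].** Given n hyperplanes in $\mathbb R^d$ and a constant ρ≥2, one can cover $\mathbb R^d$ in O(n) time by at most $C_d\rho^d$ closed, possibly unbounded simplices. The interior of each meets at most n/ρ of the hyperplanes.
- **Ray shooting in a convex polyhedron [16].** The minimum of n affine functions on $\mathbb R^d$ can be evaluated in $\log^{O(1)}n$ time after $O(n^{\lfloor(d+1)/2\rfloor+\delta})$ preprocessing.

They combine in a standard way.

**Lemma 4.** Given affine functions $f_1,\dots,f_n$ on $\mathbb R^d$, a structure built in $O(n^{d+\delta})$ time returns $\min_i|f_i(a)|$ for any a in $\log^{O(1)}n$ time. The same holds for $\sum_i|f_i(a)|^q$ when q is a fixed positive integer.

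*Proof.* Take a cutting for the zero sets of the non-constant $f_i$. On each simplex, all but n/ρ of the $|f_i|$ are affine. Store a structure for their minimum, or the polynomial that is the sum of their q-th powers. Recurse on the other functions, down to lists of constant size.

The construction time satisfies $T(n)\le C_d\rho^dT(n/\rho)+O(n^{d+\delta})$. This is $O(n^{d+\delta})$ when $\rho^\delta\ge2C_d$. A query follows one path of O(log n) simplices containing a. ∎

**Theorem 4.** Let δ>0. For odd q>0, Eq. 2 can be updated exactly in $O(2^{(1-1/w+\delta)L})$ operations per sample. For q<0, estimates with the error guarantees of Theorem 2 can be updated at k times this cost.

*Proof.* Let $\ell=\lfloor L/w\rfloor$. At each update, build the structure of Lemma 4 for the functions

$$a\mapsto X_{t+r}-\Phi_\ell(r)a,\qquad t=b-2^\ell,\quad 0\le r<2^\ell,$$

and keep it for $2^L$ updates.

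The newest blocks of levels λ≤ℓ are evaluated directly, at total cost $O(2^\ell)$. For λ>ℓ, split the newest block repeatedly by Eq. 3, passing the vectors $T_0a$ and $T_1a$ to the two halves. This produces $2^{\lambda-\ell}$ queries to stored structures. The total cost is

$$O\big(2^{\ell(d+\delta)}+2^{L-\ell}L^{O(1)}\big)=O\big(2^{(1-1/w+\delta)L}\big).$$

For odd q, add the answers and proceed as in section 3.2.

For q<0, use Cohen's exponential minima [17]. Draw independent exponential variables $E_n$ of mean 1, and multiply the function at position n by $E_n^{1/|q|}$. The queries then give the minimum of $E_n|F^b_\lambda(n)|^{|q|}$ over each new block.

For each level and each residue of b modulo s, keep these block minima in a queue that reports its minimum in worst-case constant time [18]. Together with the w−2 remaining positions, this gives the minimum M(λ) over the window.

A minimum of independent exponential variables is exponential, with the sum of their rates. Here that sum is p(λ,q). Thus $Y(\lambda)=1/M(\lambda)$ has the law of $p(\lambda,q)\,W$ with $W=1/E_0$. Since $\mathbb E\,W^\theta=\Gamma(1-\theta)$ for θ<1 and $\operatorname{Var}\ln W=\pi^2/6$, Eq. 7 and the proof of Theorem 2 apply. ∎

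## 4 Limits on the performance

In sections 4.1 and 4.2 the wavelet is orthonormal, with u=g, w≥4 and $g_0g_d\ne0$. The following observation is used in both.

**(∗)** A non-trivial finite combination of averages $A_L(t)$ involves at least two samples: the oldest sample of its oldest average, and the newest sample of its newest average.

Indeed, these samples have coefficients $g_0^L$ and $g_d^L$ in those averages, and they occur in no other term. In particular, no fluctuation of level L is identically zero.

### 4.1 Exact updates

The model gives the algorithm unlimited free computation between samples. Its memory cells may hold arbitrary functions of the past. Only the steps between the arrival of $y=X_\tau$ and the output are counted.

A step reads at most two numbers, among y, the memory cells and earlier results. It may apply a function from a fixed countable family of real-analytic functions with open domains, such as arithmetic, powers and logarithms. It may instead take a sign or an integer part, which can be used for branching and addressing.

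**Theorem 5.** Let $q\notin\{0,1,2,\dots\}$. For almost every vector x of the preceding N−1 samples, and then for almost every y, an algorithm that outputs p(L,q) exactly takes at least

$$\tfrac12\big(2^L/d-w\big)$$

steps. Up to an additive constant, the same holds for an algorithm that only outputs h(q).

The proof counts parameters, as in the bounds of Motzkin and Belaga for polynomial evaluation with preconditioning [19].

*Proof.* **Many fluctuations depend on y.** Let $s=2^L$ and t=b−s. Among the averages used in p(L,q), only $A_L(t)$ involves y, with coefficient $\gamma=g_d^L$. So only the newest block depends on y. Its samples are older than y because w>2. Its fluctuations have the form

$$z_r(x)-\gamma\varphi_r\,y,\qquad 0\le r<s,$$

where the $z_r$ are linear and φ is the image under $S^L$ of the unit impulse at 0.

The matrices $T_0,T_1$ are invertible (Appendix 2). By Eq. 4, $[\varphi]_r\neq0$ for $0\le r<s$. Also, φ vanishes at negative indices. Taking r=0,d,2d,… shows that $I=\{0\le r<s:\varphi_r\ne0\}$ has at least s/d elements.

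By Lemma 1, the map $x\mapsto(z_r)_{r\in I}$ is a coordinate projection minus a map of rank at most d. Its rank ν is therefore at least s/d−d. Let $\zeta_1,\dots,\zeta_M$ be the distinct linear forms among the $z_r/(\gamma\varphi_r)$, r∈I. They also have rank ν, and

$$p(L,q)=C(x)+\sum_{i=1}^Mc_i\,|y-\zeta_i(x)|^q$$

with constants $c_i>0$.

**The derivatives in y have large rank.** Let Ω be the set of (x,y) where no level-L fluctuation in the window vanishes and the $\zeta_i(x)$ are distinct. By (∗) it is open and has full measure. On Ω define

$$\Psi(x,y)=\big(\partial_y^j\,p(L,q)\big)_{j=1,\dots,M}.$$

The derivative of the j-th component with respect to $\zeta_i$ is

$$-q(q-1)\cdots(q-j)\;c_i\,|y-\zeta_i|^q\,(y-\zeta_i)^{-j-1}.$$

Since q is not a non-negative integer, this is a Vandermonde matrix with non-zero row and column factors. It is invertible, so Ψ has rank at least ν throughout Ω.

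**Short computations have small rank.** Suppose that 2K+1<ν. In a run of at most K steps, replace the signs and integer parts by the values they took. The output becomes an analytic function f(y,θ) of y and of at most 2K stored numbers θ. Only countably many functions f arise in this way.

Let $\mathcal Z$ be the union of the images of the maps $(y,\theta)\mapsto(\partial_y^jf)_{j=1,\dots,M}$. Its Hausdorff dimension is at most 2K+1<ν. Near any point of Ω, some ν components of Ψ form a submersion, and the projection of $\mathcal Z$ on these components has measure zero. Hence $\Psi^{-1}(\mathcal Z)$ has measure zero.

Now fix the past. Classify the values of y that are treated in at most K steps according to f and the cells read. There are countably many classes, so all but countably many such y are accumulation points of their own class.

At such a point with (x,y)∈Ω, the analytic functions f(·,θ) and p(L,q) agree on a set that accumulates at y. They therefore agree near y, and $\Psi(x,y)\in\mathcal Z$. By Fubini's theorem, for almost every x these y form a null set. Almost every input thus needs at least (ν−1)/2 steps, which gives the stated bound.

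Finally, the levels below L do not involve y, and $\mu_L\ne0$. So p(L,q) is recovered from h(q) in a constant number of steps. ∎

Direct reconstruction of the newest blocks costs $O(2^L)$, so this bound has the right order. Together with Theorems 1 and 4, it shows that **for q≠0, exact updates in $o(2^L)$ operations exist if and only if q is a positive integer.**

### 4.2 Approximate updates for negative exponents

For q<0, the quantity 1/p(L,q) is zero exactly when some fluctuation vanishes. Any approximation within a finite factor must detect this event. That task contains a case of Hopcroft's problem: deciding whether one of M given lines passes through one of M given points.

**Proposition.** Take a Daubechies wavelet with w≥4, and q<0. Suppose that 1/p(L,q) can be maintained within a finite factor in U(L) operations per sample. Then Hopcroft's problem for points $(1,y_1),\dots,(M,y_M)$ and M non-vertical lines can be solved, with probability one, in $O(M(U(L)+L))$ operations, where $L=\log_2M+O(1)$.

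*Proof.* Let $s=2^L$ be the least power of two with s≥2M+w. Take $R_0=s$, so that N=O(M). Impose $X_{N+M+j}=y_j$ for j=1,…,M, and call these the point positions. They lie in each block (L,N+i), for i=1,…,M.

These wavelets have at least two vanishing moments, so S maps the affine sequences onto themselves. One can therefore prescribe $a_L(N+i)$ so that the trend of block i at position N+M+j is the height of line i at j.

For an average in frame N+i, the oldest and newest samples have positions congruent to N+i and N+i−d modulo s. Neither is a point position. Distinct averages have distinct newest samples.

Generate the series in order. When a sample completes a prescribed average, solve Eq. 1 for it, in O(L) operations. Draw every unconstrained sample from a Gaussian law.

Consider a fluctuation in one of these frames, at a position n that is not a point position. Suppose it were constant under the constraints. Then $X_n$ plus a combination of the point samples would equal a combination of averages from these frames. The first expression involves exactly one sample outside the point positions. By (∗), the second is zero or involves at least two. This is a contradiction, so the fluctuation is almost surely non-zero.

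Consequently, at b=N+i+s, the value 1/p(L,q) is zero exactly when line i contains one of the points. ∎

An update time polynomial in L would thus solve this incidence problem in nearly linear time. For comparison, the bound of [20] for the general problem is $O(M^{4/3})$. This is evidence of difficulty, not an unconditional lower bound.

### 4.3 Practical considerations

No experiment is reported, and all statements assume exact arithmetic. Expanded polynomials may suffer cancellation in floating point when the trend is much larger than the fluctuations.

The constants are small for q=2 and for the segment statistic. With w=6, a block sum takes at most $3d^2+2d=85$ multiplications at any level. For L=20, twenty such sums replace more than two million fluctuations per sample.

The constants grow with q. For w=6, Theorem 1 uses J=126 coefficients at q=4 and J=3003 at q=10. The gains for large q, and those of Theorems 2 to 4, therefore require many levels.

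Memory is O(LN) in Theorem 1 and O(kLN) in Theorem 2. Theorem 3 also stores $O(2^L)$ lists. Theorem 4 needs an additional $O(2^{(2-1/w+\delta)L})$ per copy.

The optional averaging of h(q) over the last $2^L$ frames [1] still costs O(1) per update. It preserves unbiasedness and the variance bound.

## 5 Conclusion

Storing each block sum as a function of its trend allows all levels and all alignments to share their computations. For positive exponents, the cost of updating the spectrum of [1, 2] falls from order $2^L$ to order L, the cost of the wavelet transform itself. The update is exact for even q, and it has a data-independent error bound otherwise. For exponents that are not positive integers, Theorem 5 shows that approximation is the only way below order $2^L$.

Two gaps remain. The exponent 1−1/w is not proved optimal, either for exact odd powers or for approximate negative powers. For negative q, an O(L) update is obtained only for the segment statistic.

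## Appendix 1: Proof of Lemma 3

The construction removes several layers of extreme vectors, as in the peeling of [21], and rounds the rest. Let K be a multiple of 2w, and assume that V has more than K vectors. Repeat the following n=K/(2w) times:

- Choose a basis of the span of the remaining vectors, always taking the vector farthest from the span of those already chosen in this round.
- Set this basis aside.

By the greedy choice, every vector present in a round has coefficients of absolute value at most 1 on the unnormalized Gram–Schmidt vectors of that round. Back substitution then bounds its coordinates in the basis by $2^w$.

Fix y, and let $\beta_i$ be the largest |vy| in the i-th basis, or zero if that basis is empty. The vectors of the last basis were present in every round. Hence $\beta_n\le w2^w\beta_i$ for all i. The bases are disjoint, so

$$n\,\beta_n^q\le(w2^w)^qf_V(y).$$

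Round the coordinates of each leftover vector, in the last basis, to multiples of θ≤1. Such a vector satisfies $|vy|\le w2^w\beta_n$, and rounding changes vy by at most $w\theta\beta_n$. So $|vy|^q$ changes by $O(\theta^{q'}\beta_n^q)$. There are at most 2K=4wn leftover vectors, so the total change is $O(\theta^{q'})f_V(y)$. Choose θ as a small constant times $\eta^{1/q'}$.

Replace each group of j equal rounded vectors v by the single vector $j^{1/q}v$, which leaves the sum unchanged. Counting the bases, at most $K/2+(2^{w+1}/\theta+3)^w$ vectors remain. This is at most K for a suitable $K=O(\eta^{-w/q'})$. The construction does not depend on y, and it takes $O(K^2)$ operations. ∎

## Appendix 2: Invertibility of the two matrices

This is a discrete form of the known local linear independence of scaling functions. Let $G(z)=\sum g_iz^i$, which has degree d. Orthonormality gives

$$G(z)G(1/z)+G(-z)G(-1/z)=2.$$

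Together with $g_0\ne0$, this shows that G(z) and G(−z) are coprime.

Suppose that $T_ev=0$, and put $V(z)=\sum_jv_jz^{d-1-j}$. The entries of $T_ev$ are the coefficients of $G(z)V(z^2)$ in degrees e+d−1 to e+2d−2. This product has degree at most 3d−2. Hence

$$G(z)V(z^2)=U_1(z)+z^{e+2d-1}U_2(z),\qquad \deg U_1\le e+d-2,\quad \deg U_2\le d-1.$$

Multiply by G(−z). The left side becomes an even polynomial. The two terms on the right occupy disjoint ranges of degrees, so each of them is even.

It follows that $G(-z)U_i(z)=\pm G(z)U_i(-z)$ for i=1,2. By coprimality, G divides $U_i$. Since $\deg U_i<d$, both $U_i$ vanish, and v=0. ∎
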